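\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Periodic Serre functors without invariant stability conditions]
{Periodic Serre functors without\\ invariant stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
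\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We construct triangular dg algebras whose Serre functor has finite order
up to shift, but whose derived category has no Serre-invariant stability
condition. Thus a fractionally Calabi--Yau category with a full
exceptional collection need not have a Gepner point.

In the same examples the Coxeter transformation has order dividing six,
while the order of the Serre functor modulo shifts is arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

A categorified identity says more than the identity it lifts, and one
would like to know how much more. Ladkani~\cite{Ladkani} lifted the
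classical factorization of a Coxeter transformation into reflections to a
statement about the Serre functor of a triangular algebra. Here we ask
what becomes of the \emph{periodicity} of a Coxeter transformation at the
level of functors.

We work over $k=\bC$. A \emph{triangular dg algebra} is the endomorphism
dg algebra of a full exceptional collection in a proper dg category.

\subsection{Two questions on periodicity}

Let $A$ be a triangular dg algebra with Cartan matrix $C$, and let $S$ be
the Serre functor of $\cA=\per A$. The functor $S[-1]$ induces the Coxeter
transformation $-C^{-1}C^T$ on $K_0(\cA)$. One calls $\cA$
\emph{fractionally Calabi--Yau} of dimension $c\in\bQ$ if
$S^{\ell}\simeq[\ell c]$ for some $\ell\geq1$. The Coxeter transformation
is then periodic.

The model case is a Dynkin quiver, where the Coxeter transformation
rotates the Coxeter plane. This rotation lifts to the category: there is a
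stability condition $(Z,\cP)$ in the sense of Bridgeland~\cite{Bridgeland}
with
\begin{equation}\label{e:gepner}
S\,\cP(\phi)=\cP(\phi+c)\qquad\text{for all phases }\phi,
\end{equation}
see~\cite{KST,Qiu}. Such a stability condition is called a \emph{Gepner
point}. More generally, a stability condition is \emph{Serre-invariant} if
$S$ acts on it as an element of the universal cover of
$GL_2^+(\mathbb{R})$. All our stability conditions are assumed to have the
support property. Two questions arise.
\begin{itemize}
\item Does every fractionally Calabi--Yau $\cA$ have a Serre-invariant
stability condition?
\item Does the period of the Coxeter transformation bound the period of
$S$, when the latter is finite?
\end{itemize}

\subsection{The main result}

Both answers are negative, and a single family of examples shows it.

\begin{theorem}\label{t:main}
Let $N\geq1$ be prime to $6$. There exist a connected triangular dg
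algebra $A$ and an integer $c$ such that the category $\cA=\per A$ and its
autoequivalence $\sigma=S[-c]$ have the following properties.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item The functor $\sigma^6$ has order exactly $N$, and it fixes every
member of the exceptional collection. In particular $\cA$ is fractionally
Calabi--Yau of dimension $c$, and its Coxeter transformation has order
dividing $6$.
\item No bounded t-structure on $\cA$ with noetherian heart is preserved
by $\sigma$.
\end{enumerate}
\end{theorem}

\subsection{Application to stability conditions}

The \emph{global dimension} of a stability condition is the supremum of
$\phi'-\phi$ over all phases with $\Hom(\cP(\phi),\cP(\phi'))\neq0$,
see~\cite{Qiu}.

\begin{cor}\label{c:stab}
The fractionally Calabi--Yau category $\cA$ of Theorem~\ref{t:main} has no
Serre-invariant stability condition, and in particular no Gepner point.
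Every stability condition on $\cA$ has global dimension strictly larger
than $c$.
\end{cor}

Note that $\cA$ does carry stability conditions, as it has a full
exceptional collection.

\subsection{On the proof}

We start from a gentle algebra whose Serre functor is, up to shift,
inverse to a product of two reflection functors, that is, spherical twists
in the sense of Seidel and Thomas~\cite{ST}. If the two spherical objects
had dimension one, these reflections could be cancelled by adding four
vertices. For the Kronecker algebra this produces the tubular algebra of
type $(2,2,2,2)$. For larger gentle algebras the dimension is wrong.

To correct it, we place a fractionally Calabi--Yau category $\cF$ at each
vertex and an autoequivalence of $\cF$ on each arrow. The correction works
when a suitable nonzero \emph{shift of $\cF$ is a product of commutators}.
Such categories come from abelian surfaces.

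For part~(b) we attach a differential form to each family of invariant
objects. An invariant t-structure would make this form regular on $\bP^1$,
hence zero, and we exhibit a family for which it is not zero.

\subsection{Previous work}

Gepner points were constructed for simple singularities by Kajiura, Saito
and Takahashi~\cite{KST}, and Toda~\cite{Toda} conjectured their existence
for graded matrix factorizations. Their relation to the global dimension
function was studied by Qiu~\cite{Qiu} and by Kikuta, Ouchi and
Takahashi~\cite{KOT}. Kuznetsov and Perry~\cite{KP} found categories
without Serre-invariant stability conditions by showing that the upper and
lower Serre dimensions differ. That obstruction vanishes for fractionally
Calabi--Yau categories.

Herschend and Iyama~\cite{HI} observed that a power of the Serre functor
is often a shift composed with an algebra automorphism, the \emph{twist},
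and asked whether the twist has finite order. Chan, Darp\"o, Iyama and
Marczinzik~\cite{CDIM} identified this question with the periodicity
conjecture for trivial extensions; see also~\cite{CIM}. For general
self-injective algebras that conjecture was recently disproved by
Enomoto~\cite{Enomoto}. Theorem~\ref{t:main}(a) gives twists of
arbitrarily large finite order that are invisible on $K_0$. We do not
settle the question of Herschend and Iyama, and our algebras are dg
algebras; see Section~\ref{sec:disc}.

The gentle algebras we use describe Fukaya categories of
surfaces~\cite{HKK,LP}, and allowing a local system of categories as
coefficients is an idea of Kapranov and Schechtman~\cite{KS}. Adding the
four vertices imitates a root stack~\cite{IU}. The extension of families
in Section~\ref{ssec:obstruction} follows Abramovich and
Polishchuk~\cite{AP}, and our obstruction is close in spirit to that of
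Antieau, Gepner and Heller~\cite{AGH}.

\section{Proof of the theorem}

\subsection{Gluing along spherical functors}

Categories are idempotent complete pretriangulated dg categories. Functors
are given by bimodules, and $\Hom$ between functors is taken in the
derived category of bimodules. We write $f^L,f^R$ for the adjoints of $f$,
and $\fib=\cone[-1]$. For a functor between smooth and proper categories
both adjoints exist, and $f^RS\simeq Sf^L$.

The \emph{twist} and \emph{cotwist} of $j:\cC\to\cG$ are
\[
T_j=\cone(jj^R\to\id),\qquad C_j=\fib(\id\to j^Rj).
\]
The functor $j$ is \emph{spherical} if both are equivalences~\cite{AL}.
Then $T_j^{-1}=\fib(\id\to jj^L)$ and $T_jj\simeq jC_j[2]$. We call $j$
and $j'$ \emph{orthogonal} if $j^Rj'=0$ and $j'^Rj=0$. In that case
$T_{j\oplus j'}\simeq T_jT_{j'}\simeq T_{j'}T_j$ and $T_jj'\simeq j'$.

The \emph{gluing} along $j$ is the category $\cA$ generated by the images
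of two fully faithful functors $i:\cG\to\cA$ and $e:\cC\to\cA$ with
\[
e^Ri=0,\qquad i^Re=j,
\]
see~\cite[\S4]{KL}. We use three standard properties.
\begin{enumerate}
\renewcommand{\theenumi}{G\arabic{enumi}}
\item An autoequivalence of $\cA$ preserving both components amounts to
autoequivalences $\Psi_\cG,\Psi_\cC$ and an isomorphism
$\Psi_\cG j\simeq j\Psi_\cC$. In particular an automorphism of $j$ defines
an autoequivalence of $\cA$. It is isomorphic to the identity if the
automorphism comes from one of $\id_\cC$.
\item For such an autoequivalence $\Psi$, the sequence
\[
\Hom(\id,\Psi)\to\Hom(\id,\Psi_\cG)\oplus\Hom(\id,\Psi_\cC)
\to\Hom(j,j\Psi_\cC)
\]
is exact.
\item If $j$ is spherical, the semiorthogonal decomposition of $\cA$ is
$4$-periodic under taking orthogonals~\cite{HLS,DKSS}.
\end{enumerate}

\begin{lemma}\label{l:glue}
Let $j:\cC\to\cG$ be a spherical functor between smooth and proper
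categories with $C_j\simeq[-2]$, and let $\cA$ be the gluing. Then
$S_\cA^2$ preserves both components, and
\[
S_\cA^2|_\cG\simeq S_\cG^2T_j,\qquad S_\cA^2|_\cC\simeq S_\cC^2[2].
\]
There is a morphism $iS_\cG\to S_\cA i$ which is invertible on the objects
killed by $j^RS_\cG$.
\end{lemma}

\begin{proof}
A Serre functor takes an admissible subcategory to its double right
orthogonal, so the first claim follows from (G3).

Put $e'=\cone(ij\to e)$. Then $i^Re'=0$ and $e^Re'=\id$, so $e'$ is an
equivalence onto $\ker i^R$. From $i^Le=0$ we get $i^Le'=j[1]$, and hence
$e'^Ri=j^R[-1]$. Also $e'^Re=\fib(\id\to j^Rj)=[-2]$, so $e^Le'=[2]$.

We have $i^RS_\cA e=S_\cG i^Le=0$ and $e^RS_\cA e=S_\cC$. Thus
$S_\cA e=e'S_\cC$, and
\[
e^RS_\cA^2e=S_\cC\,e^Le'\,S_\cC=S_\cC^2[2].
\]
Similarly $e'^RS_\cA i=0$ and $i^RS_\cA i=S_\cG$, which gives a triangle
\[
e'e'^RiS_\cG\to iS_\cG\to S_\cA i .
\]
This proves the last claim. Applying $i^L$ gives
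$i^LS_\cA i=T_jS_\cG$, and therefore $i^RS_\cA^2i=S_\cG T_jS_\cG$.
Finally, $S_\cG$ commutes with every autoequivalence.
\end{proof}

\subsection{The coefficient category}

Let $\cF$ be a smooth and proper category with $\HH^0(\cF)=k$ and
$S_\cF^3\simeq[3d]$. Every autoequivalence $g$ commutes canonically with
$S_\cF$, so it acts on the line $\Hom([3d],S_\cF^3)$ by a scalar
$\chi(g)$. This defines a character $\chi$ of the group of
autoequivalences. It is trivial on even shifts and multiplicative under
tensor products of categories.

\begin{prop}\label{p:F}
Let $N$ be prime to $3$. There exist a category $\cF$ with a full
exceptional collection, integers $d$ and $h\geq2$, and autoequivalences
$g$ and $p_l,q_l$ \textup{(}$3\leq l\leq h$\textup{)} of $\cF$, such that:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $S_\cF^3\simeq[3d]$, $\HH^0(\cF)=k$ and $\HH^{<0}(\cF)=0$;
\item $\prod_{l=3}^hp_lq_lp_l^{-1}q_l^{-1}\simeq[-8h]$;
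\item $\chi(p_l)=\chi(q_l)=1$, the scalar $\chi(g)$ has order $N$, and $g$
fixes an exceptional object;
\item some nonzero linear form on $K_0(\cF)$ is invariant under $g$ and
all the $p_l,q_l$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be the elliptic curve with an automorphism of order three. Let
$\mu_3$ act diagonally on $E^2$, and put $\cY_0=[E^2/\mu_3]$. The cube of
the canonical bundle of $\cY_0$ is trivial. There are no nonzero invariant
$1$-forms or bicanonical forms on $E^2$, so the minimal resolution of
$E^2/\mu_3$ is rational by Castelnuovo's criterion. By the special McKay
correspondence~\cite{IU}, $\cD^b(\cY_0)$ decomposes into the derived
category of this resolution and an exceptional collection. It therefore
has a full exceptional collection.

For $(r,s)\in\bZ^2$ let $L_{r,s}$ be the tensor product with the pullback
of $\cO_E(0)$ along $(x,y)\mapsto rx+sy$. Let $\Phi$ be the Fourier--Mukai
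transform in the first factor. Consider the group $\Lambda$ of
autoequivalences of $\cD^b(E^2)$ generated by $GL_2(\bZ)$, $L_{1,0}$,
$\Phi$ and $[1]$. The parallelogram law and Mukai's
relations~\cite{Mukai} give
\[
L_{1,1}L_{1,-1}\simeq L_{1,0}^2L_{0,1}^2,\qquad
\Phi^4\simeq[-2],\qquad (L_{1,0}\Phi)^6\simeq[-2].
\]
The four functors in the first relation are conjugate in $\Lambda$, so
$L_{1,0}^2$ is trivial in the abelianization. There the other two
relations show that $\Phi^2$ and $[2]$ are trivial. As $GL_2(\bZ)$ has
finite abelianization, so does $\Lambda$.

The kernel of each element of $\Lambda$ is invariant under the diagonal
action of $\mu_3$. Since $\mu_3$ is cyclic, the kernel has a
linearization, unique up to a character, and this defines an
autoequivalence of $\cD^b(\cY_0)$, see~\cite{Ploog}. Thus a central
extension $\widetilde\Lambda$ of $\Lambda$ by $\bZ/3$ acts on
$\cD^b(\cY_0)$. Its abelianization has finite order $m_0$. Hence $[-m_0]$
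is a product of some number $h_0$ of commutators in $\widetilde\Lambda$,
and $\chi^{m_0}=1$ on $\widetilde\Lambda$.

Choose a multiple $M$ of $8m_0$ such that $h=m_0M/8$ is at least $h_0+2$,
and let $\widetilde\Lambda$ act diagonally on
$\cD^b(\cY_0^M)=\cD^b(\cY_0)^{\otimes M}$. Padding with identities, we
obtain $p_l,q_l$ satisfying (b), on which $\chi$ is trivial. Pairing off
the $M$ factors by the Euler form gives a nonzero invariant linear form on
$K_0$.

It remains to produce $g$. Choose $r\geq1$ such that $m=3r-1$ is a
multiple of $N$, and put $\delta=2r-1$. In $\bP^\delta$ consider the $3r$
hyperplanes
\[
\ell_s=\sum_{i=0}^\delta s^it_i\quad(s\in\mu_m),\qquad
\ell_\infty=t_\delta .
\]
They are in general position, by Vandermonde's formula. Let $\cY_1$ be the
stack obtained by taking a cube root of each. It has a full exceptional
collection~\cite{IU,HIMO}. The cube of its canonical bundle is trivialized
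by $\Omega^3/\prod\ell_s^2$, where $\Omega$ is the Euler volume form and
the product includes $s=\infty$. For a primitive $m$-th root of unity
$\zeta$, the substitution $t_i\mapsto\zeta^it_i$ permutes the hyperplanes
and multiplies this trivialization by
\[
\zeta^{3\delta r-2\delta}=\zeta^{\delta(m-1)}=\zeta^{-\delta}.
\]
Since $\gcd(\delta,m)=1$, a power $g$ of this automorphism has $\chi(g)$
of order $N$. It fixes $\cO_{\cY_1}$ and preserves the rank.

Now take $\cF=\cD^b(\cY_0^M\times\cY_1)$ and $d=2M+\delta$. The statements
on Hochschild cohomology hold for every connected smooth proper orbifold
with trivial generic stabilizer.
\end{proof}

We fix these data, with $N$ prime to $6$. Put $n=4h+2$. Let $\Pi$ be the
free group on symbols $g,p_l,q_l,z$, acting on $\cF$ with $z$ acting as
$[n-2]$. As $\Pi$ is free, we may choose a dg model of $\cF$ on which the
action is strict. Define $x_1,\dots,x_{n-1}\in\Pi$ to be the sequence
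\[
1,1,1,1,\quad 1,g,1,g^{-1},\quad p_3,q_3,p_3^{-1},q_3^{-1},\ \dots,\
p_h,q_h,p_h^{-1},q_h^{-1},\quad z .
\]
By Proposition~\ref{p:F}(b), as functors on $\cF$ we have
\begin{equation}\label{e:words}
x_1x_3\cdots x_{n-1}\simeq[n-2],\quad
x_2x_4\cdots x_{n-2}\simeq\id,\quad
x_1x_2\cdots x_{n-1}\simeq[2-n].
\end{equation}

\subsection{A gentle algebra with coefficients}

Let $R_0$ be the algebra with vertices $1,\dots,n$, arrows
$a_i,b_i:i+1\to i$ and relations $a_ib_{i+1}=0=b_ia_{i+1}$. Grade it by
$\Pi$, with $|a_i|=1$ and $|b_i|=x_i$. We view the arrows as maps
$P_{i+1}\to P_i$ between projective right modules.

Let $R$ be the dg category with objects $(i,V)$, where $V\in\cF$, and
\[
R\bigl((i,V),(i',W)\bigr)=\bigoplus_{p:i\to i'}p\otimes\cF(|p|V,W).
\]
The sum runs over nonzero paths, and
$(p\otimes f)(q\otimes f')=pq\otimes f\circ|p|(f')$. The category
$\cG=\per R$ has a semiorthogonal decomposition into $n$ copies of $\cF$.

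A bounded complex $U$ of finite dimensional graded $R_0$-modules defines a
functor $U\boxtimes-:\cF\to\cG$ by
\[
(U\boxtimes W)(i,V)=\bigoplus_{\gamma\in\Pi}
U(i)_\gamma\otimes\cF(\gamma V,W).
\]
If $U$ is $P_i$ with its generator in degree $\gamma$, then $U\boxtimes W$
is represented by $(i,\gamma^{-1}W)$. In the same way, a graded
$R_0$-bimodule $B$ and a $\Pi$-equivariant $\cF$-bimodule $B'$ define an
$R$-bimodule
\[
\Theta(B,B')\bigl((i,V),(i',W)\bigr)=\bigoplus_\gamma
B(i,i')_\gamma\otimes B'(\gamma V,W).
\]
This construction is exact and respects derived tensor products. Writing
$D$ for the linear dual, we have $R=\Theta(R_0,\cF)$ and
$DR=\Theta(DR_0,D\cF)$.

Let $\nu$ be the autoequivalence of $\cG$ given by $\Theta(R_0,D\cF)$, so
that $\nu(U\boxtimes V)\simeq U\boxtimes S_\cF V$. Since $\Pi$ has
cohomological dimension one, an invariant morphism between equivariant
bimodules lifts to their equivariant derived category. Applying this to a
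generator of $\Hom([3d],S_\cF^3)$, twisted by $\chi$, gives
\begin{equation}\label{e:nu}
\nu^3\simeq\varphi\,[3d].
\end{equation}
Here $\varphi$ is the automorphism of $R$ that fixes the objects and
multiplies $p\otimes f$ by $\chi(|p|)^{\pm1}$. The sign depends only on
conventions and plays no role.

Let $U_a=P_1/b_1R_0$ and $U_b=P_1/a_1R_0$. These are uniserial of
dimension $n$. Put $j_a=U_a\boxtimes-$ and $j_b=U_b\boxtimes-$. We shall
deform these two functors. To this end set
\[
P=P_1\boxtimes-,\qquad \alpha=a_1R_0\boxtimes-,\qquad
\beta=b_1R_0\boxtimes- .
\]
Let $\cG'\subset\cG$ be generated by the objects $(i,V)$ with $i\geq2$.
The radical of $P_1$ is $a_1R_0\oplus b_1R_0$, so $\cG$ is the gluing
along $\alpha\oplus\beta:\cF\to\cG'$, with $P$ in the role of $e$.

\begin{lemma}\label{l:ab}
The functors $\alpha^R\alpha$, $\beta^R\beta$, $\beta^R\alpha$ and
$\alpha^R\beta$ are isomorphic to $\id_\cF$. Hence
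$\Hom(\beta,\alpha)=k\theta$ and $\Hom(\alpha,\beta)=k\theta'$ for some
nonzero $\theta,\theta'$. Moreover $\theta'\theta=0$ and
$\theta\theta'=0$.
\end{lemma}

\begin{proof}
The module $b_1R_0$ has the projective resolution
\[
P_n\xrightarrow{b_{n-1}}P_{n-1}\xrightarrow{a_{n-2}}\cdots
\xrightarrow{b_3}P_3\xrightarrow{a_2}P_2 ,
\]
in which the generator of $P_n$ has degree $x_1x_3\cdots x_{n-1}$. When we
map it to $b_1R_0$, the terms at the vertices $(3,4),\dots,(n-1,n)$ cancel
in pairs. This leaves $\beta^R\beta\simeq\id$. When we map it to $a_1R_0$,
the terms at $(2,3),\dots,(n-2,n-1)$ cancel, leaving
\[
\beta^R\alpha\simeq x_1x_3\cdots x_{n-1}\,[2-n].
\]
Exchanging $a$ and $b$ gives $\alpha^R\alpha\simeq\id$ and
\[
\alpha^R\beta\simeq(x_2x_4\cdots x_{n-2})(x_1x_2\cdots x_{n-1})^{-1}[2-n].
\]
Both displayed functors are isomorphic to $\id$ by~\eqref{e:words}. The
statement on $\Hom$ follows from $\HH^0(\cF)=k$.

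If the scalar $\theta'\theta$ were nonzero, $\beta V$ would be a summand
of $\alpha V$. This is impossible for $V\neq0$, because $a_2$ acts
invertibly on $\alpha V$ and by zero on $\beta V$. The argument for
$\theta\theta'$ is symmetric.
\end{proof}

For $\lambda\in k$ define functors $\cF\to\cG$ by
\[
j_{a,\lambda}=\cone\bigl(\beta\xrightarrow{(\lambda\theta,1)}
\alpha\oplus\beta\to P\bigr),\qquad
j_{b,\lambda}=\cone\bigl(\alpha\xrightarrow{(1,\lambda\theta')}
\alpha\oplus\beta\to P\bigr).
\]
Then $j_{a,0}=j_a$ and $j_{b,0}=j_b$.

\begin{lemma}\label{l:orth}
The functors $j_{a,\lambda},j_{b,\lambda}$ \textup{(}$\lambda\in
k$\textup{)} are pairwise orthogonal. Each of them satisfies
$j^Rj\simeq\id\oplus\id[-1]$, with the unit as the first summand.
\end{lemma}

\begin{proof}
Let $j=j_{a,\lambda}$, and let $j'=\cone(\gamma\to P)$ be any of the
functors, so that $\gamma$ is $\alpha$ or $\beta$. We have $P^R\gamma=0$,
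$P^RP=\id$ and $\beta^RP=\beta^R(\alpha\oplus\beta)$. Therefore
\[
j^Rj'=\fib\bigl(\id\oplus\beta^R\gamma\to
\beta^R\alpha\oplus\beta^R\beta\bigr).
\]
By Lemma~\ref{l:ab} this map is a $2\times2$ matrix of scalars. Up to
signs its first column is $(\lambda,1)$. Its second column is $(\mu,1)$ if
$j'=j_{a,\mu}$, and $(1,\mu\theta'\theta)=(1,0)$ if $j'=j_{b,\mu}$. So the
matrix is invertible unless $j'=j$, in which case it has rank one. The
unit is then a nonzero element of $\Hom(\id,\id\oplus\id[-1])=k$. The case
$j=j_{b,\lambda}$ is symmetric.
\end{proof}

Write $T_{a,\lambda},T_{b,\lambda}$ for the twists, omitting $\lambda$
when it is zero. The next proposition factors the Serre functor of $\cG$
into reflections.

\begin{prop}\label{p:serre}
The functors $j_{a,\lambda},j_{b,\lambda}$ are spherical with cotwist
$[-2]$, and
\[
S_\cG\simeq\nu\,T_a^{-1}T_b^{-1}[1],\qquad
T_{a,\lambda}\simeq T_a,\qquad T_{b,\lambda}\simeq T_b .
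\]
\end{prop}

\begin{proof}
There is an exact sequence of graded bimodules
\[
0\to R_0\to\End_k(U_a)\oplus\End_k(U_b)\to DR_0\to0 ,
\]
where $(X,Y)$ is sent to the linear form $r\mapsto\tr(rX)-\tr(rY)$.
Indeed, $R_0$ is identified with the pairs of triangular matrices having
the same diagonal, and this subspace is its own orthogonal for the
difference of the trace forms.

Applying $\Theta(-,\cF)$ turns the first map into the unit
$\id\to j_aj_a^L\oplus j_bj_b^L$. By orthogonality, the fibre of this unit
is the product, in either order, of the left adjoints of $T_a$ and $T_b$.
Since $DR=\Theta(DR_0,D\cF)$, we get $S_\cG\simeq\nu\,T_a^LT_b^L[1]$. So
$T_a$ and $T_b$ are equivalences. With Lemma~\ref{l:orth}, this shows that
$j_a,j_b$ are spherical with cotwist $[-2]$ and proves the first formula.
As $T_aj_a\simeq j_a\simeq T_bj_a$, we also get
\begin{equation}\label{e:Sj}
S_\cG j_a\simeq\nu j_a[1]\simeq j_aS_\cF[1].
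\end{equation}

By (G1), the unipotent automorphism of $\alpha\oplus\beta$ with
off-diagonal entry $\lambda\theta$ defines an autoequivalence $u_\lambda$
of $\cG$. It satisfies $u_\lambda j_a\simeq j_{a,\lambda}$ and
$u_\lambda j_b\simeq j_b$. In particular $j_{a,\lambda}$ is spherical.

We claim that $u_\lambda$ commutes with $\nu$. The functor $\nu$ preserves
both components of $\cG$ and the decomposition $\alpha\oplus\beta$ of the
gluing functor. Since $\Hom(\beta,\alpha)=k\theta$, we have
$\nu u_\lambda\nu^{-1}\simeq u_\mu$ for some $\mu$. Hence
$\nu j_{a,\lambda}\simeq j_{a,\mu}S_\cF$. On the other hand, for
$\lambda\neq0$, orthogonality and~\eqref{e:Sj} give
\[
\nu j_{a,\lambda}\simeq S_\cG T_aT_b\,j_{a,\lambda}[-1]
\simeq S_\cG u_\lambda j_a[-1]\simeq u_\lambda S_\cG j_a[-1]
\simeq j_{a,\lambda}S_\cF .
\]
By Lemma~\ref{l:orth} this forces $\mu=\lambda$, proving the claim.

So $u_\lambda$ commutes with $T_aT_b\simeq S_\cG^{-1}\nu[1]$, that is,
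$T_{a,\lambda}T_b\simeq T_aT_b$. Thus $T_{a,\lambda}\simeq T_a$. The
statements for $j_{b,\lambda}$ follow by symmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(a)}

Let $\cC=\cF^{\oplus4}$, and let $\cA$ be the gluing along the spherical
functor
\[
j=j_{a,0}\oplus j_{a,1}\oplus j_{b,0}\oplus j_{b,1}:\cC\to\cG .
\]
The category $\cA$ has a semiorthogonal decomposition into $n+4$ copies of
$\cF$, and hence a full exceptional collection. Let $A$ be its
endomorphism dg algebra. It is connected, because $\cF$ is connected and
each copy of $\cF$ is linked by nonzero morphisms to the copy at the
vertex~$1$.

Put $c=d+1$ and $\sigma=S_\cA[-c]$. By Proposition~\ref{p:serre} we have
$T_j\simeq(T_aT_b)^2$. So Lemma~\ref{l:glue} gives
\begin{equation}\label{e:sigma2}
\sigma^2|_\cG\simeq(\nu[-d])^2,\qquad
\sigma^2|_\cC\simeq(S_\cC[-d])^2 .
\end{equation}
By~\eqref{e:nu}, $\sigma^6$ restricts to $\varphi^2$ on $\cG$ and to the
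identity on $\cC$. It therefore fixes each member of the exceptional
collection.

The functor $\sigma^{6N}$ is the identity on both components, so it is
given by an automorphism of $j$. By Lemma~\ref{l:orth} and
Proposition~\ref{p:F}(a),
\[
\Hom(j,j)=\HH^0(\cC)\oplus\HH^{-1}(\cC)=\HH^0(\cC).
\]
Thus $\sigma^{6N}\simeq\id$ by (G1).

It remains to bound the order from below. Let $V\in\cF$ be an exceptional
object fixed by $g=x_6$. The objects $(7,V)$ and $(6,V)$ generate a copy
of the derived category of the Kronecker quiver. On it $\varphi^2$ fixes
one arrow and multiplies the other by $\chi(g)^{\pm2}$. This scalar has
order $N$, since $N$ is odd. So the cone of the sum of the two arrows has
an orbit of size $N$ under $\sigma^6$. \qed

\subsection{An obstruction to invariant t-structures}
\label{ssec:obstruction}

In this subsection $\cA$ is any smooth and proper category. We assume
given an autoequivalence $\tau$, an isomorphism
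$\varepsilon:\tau^2\to\id$ and a morphism $\eta:\id[1]\to S\tau$.

For a localization $O$ of a polynomial ring $k[s]$, let $\cA_O$ be the
category of compact $O$-modules in $\Ind\cA$. An \emph{invariant family}
over $O$ is an object $X\in\cA_O$ with an isomorphism $f:\tau X\to X$ such
that $f\circ\tau(f)=\varepsilon_X$. Tensoring $X$ with the sequence of
first jets of $O$ gives the Kodaira--Spencer class
$\kappa_X:X\to X[1]\otimes_O\Omega^1_O$. Using the $O$-linear trace of
Serre duality, we define
\[
\omega(X,f)=\Tr\bigl(S(f)\circ\eta_X\circ\kappa_X\bigr)\in\Omega^1_O .
\]
This form is compatible with localization of $O$.

\begin{prop}\label{p:obstruction}
Suppose that $\tau$ preserves a bounded t-structure on $\cA$ with
noetherian heart $\cH$. Then $\omega(X,f)=0$ for every invariant family
over $k(s)$.
\end{prop}

\begin{proof}
We first extend the t-structure to $\cA_O$, as in~\cite{AP}. It extends to
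$\Ind\cA$, and then to $O$-modules in $\Ind\cA$. The heart consists of the
$O$-modules in $\Ind\cH$. By Hilbert's basis theorem it is locally
noetherian, with noetherian generators $H\otimes O$ for $H\in\cH$. By
d\'evissage, a compact object is bounded and has noetherian cohomology
objects.

Conversely, let $Y$ be a noetherian object of the heart and let $G$ be a
generator of $\cA$. As $G$ and $SG$ are bounded, $\Ext^m(G,-)$ vanishes on
$\Ind\cH$ for $|m|\gg0$. Write $Y$ as a quotient of some $H\otimes O$; the
kernel is again noetherian. Descending induction on $m$, for all $Y$ at
once, now shows that each $\Ext^m(G,Y)$ is finitely generated over $O$.
So $\mathbf{R}\!\Hom(G,Y)$ is perfect over $O$. Since $\cA$ is smooth, $Y$
is compact. Thus $\cA_O$ has a bounded t-structure whose heart consists of
all noetherian $O$-modules in $\Ind\cH$, and $\tau$ preserves it.

Let $(X,f)$ be an invariant family over $K=k(s)$. Each cohomology object
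of $X$ is again an invariant family. The maps $f,\eta,\kappa$ induce
morphisms of the truncation triangles at the dg level, and the trace is
additive for such morphisms. We may therefore assume that $X$ lies in the
heart.

Let $O\subset K$ be the local ring of a closed point of $\bP^1$. It is a
localization of $k[s]$ or of $k[s^{-1}]$. Choose a noetherian
$O$-submodule $Y\subset X$ with $Y\otimes_OK=X$, and put
$Y'=Y+f(\tau Y)$. Then $Y'$ is noetherian. Since
$f\circ\tau(f)=\varepsilon_X$ maps $\tau^2Y$ onto $Y$, we have
$f(\tau Y')=Y'$. So $(Y',f)$ is an invariant family over $O$ that extends
$(X,f)$, and $\omega(X,f)\in\Omega^1_O$.

This holds at every point, so $\omega(X,f)$ is a regular $1$-form on
$\bP^1$. It is therefore zero.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(b)}

We return to our category $\cA$ and put $\tau=\sigma^{3N}$, so that
$\tau^2\simeq\id$. By Proposition~\ref{p:obstruction} it is enough to find
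$\eta$ and an invariant family with $\omega\neq0$.

\subsubsection*{The morphism $\eta$}
Since $\cF$ has a full exceptional collection, its Hochschild homology is
$K_0(\cF)\otimes k$, in degree zero. Hence
\[
\Hom(\id,S_\cF)=D(K_0(\cF)\otimes k),\qquad \Hom(\id,S_\cF[-1])=0 ,
\]
where a morphism $\xi$ corresponds to the form $[V]\mapsto\Tr(\xi_V)$. By
Proposition~\ref{p:F}(d) there is a nonzero $\Pi$-invariant
$\xi:\id\to S_\cF$. Fix an exceptional object $V$ with $\xi_V\neq0$.
Lifting $\xi$ to an equivariant morphism and applying $\Theta(R_0,-)$, we
get $\eta_\cG:\id\to\nu$. On an object $U\boxtimes V$ it equals
$U\boxtimes\xi_V$.

Let $\Psi=S_\cA\tau[-1]=\sigma^{3N+1}[d]$. As $3N+1$ is even, $\Psi$
preserves both components. By~\eqref{e:nu} and~\eqref{e:sigma2}, it
restricts to $\nu$ on $\cG$ and to $S_\cC$ on $\cC$. By
Lemma~\ref{l:orth},
\[
\Hom(j,jS_\cC)=\Hom(\id,S_\cC)\oplus\Hom(\id,S_\cC[-1])=\Hom(\id,S_\cC).
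\]
So (G2) shows that $\eta_\cG$ extends to a morphism $\id\to\Psi$. Its
shift is the required $\eta:\id[1]\to S_\cA\tau$.

\subsubsection*{The family}
Recall that $|a_2|=|b_2|=1$. Over $O=k[s^{\pm1}]$ consider the graded
complex
\[
B=\cone\bigl(a_2+s^2b_2:P_3\to P_2\bigr).
\]
The restriction of $j_{a,\lambda}W$ to the vertices $2$ and $3$ agrees
with that of $\alpha W$, and there $a_2+s^2b_2$ acts invertibly. The same
holds for $j_{b,\lambda}W$ and $\beta W$, because $s$ is a unit. Hence
$j^L$ kills $B\boxtimes W$ for all $W\in\cF$, and so does
$j^RS_\cG\simeq S_\cC j^L$. By Lemma~\ref{l:glue} and
Proposition~\ref{p:serre},
\[
\sigma\,i(B\boxtimes W)\simeq i\,\nu(B\boxtimes W)[-d]
\simeq i\bigl(B\boxtimes S_\cF W[-d]\bigr).
\]
Therefore $X=i(B\boxtimes V)$ is fixed by $\sigma^3$, and there is an
isomorphism $f:\tau X\to X$ over $O$. Everything so far is defined over
$k[s^{\pm2}]$, so we may choose $f$ over that ring. Then
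$f\circ\tau(f)$ differs from $\varepsilon_X$ by a unit of $k[s^{\pm2}]$,
because $X$ is a family of simple regular Kronecker modules. Such a unit
is a square in $O$. After rescaling $f$, the pair $(X,f)$ is an invariant
family.

Let $X_1=i(B_1\boxtimes V)$ be the fibre at $s=1$. The Kodaira--Spencer
class $\kappa\in\Ext^1(B_1,B_1)$ of the Kronecker family $B$ is nonzero.
At $s=1$ the composite $\eta_X\circ\kappa_X$ equals $\kappa\otimes\xi_V$,
a nonzero element of
\[
\Ext^1(B_1,B_1)\otimes\Hom(V,S_\cF V)\subset
\Hom\bigl(B_1\boxtimes V,\,B_1\boxtimes S_\cF V[1]\bigr).
\]
Composing with the isomorphism $S(f)$ gives a nonzero element of
$\Hom(X_1,S_\cA X_1)$. Since $\End(X_1)=k$, the trace is injective on this
space. So $\omega(X,f)$ is nonzero at $s=1$, and hence nonzero over
$k(s)$. \qed

\subsection{Proof of Corollary~\ref{c:stab}}

We first show that no stability condition $(Z,\cP)$
satisfies~\eqref{e:gepner}, that is, has a $\sigma$-invariant slicing.
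Suppose that one does. Replace $Z$ by its average under the finite group
generated by $\sigma$. On a semistable object all terms of the average
have the same phase. So we obtain a $\sigma$-invariant stability
condition, which still has the support property.

The $\sigma$-invariant central charges form a subspace of
$\Hom(K_0(\cA),\bC)$ defined over $\bQ$. The map $(Z,\cP)\mapsto Z$ is a
$\sigma$-equivariant local homeomorphism~\cite{Bridgeland}. Hence there is
a nearby $\sigma$-invariant stability condition whose central charge takes
values in $\bQ+\sqrt{-1}\,\bQ$. Its heart is noetherian
by~\cite[Proposition~5.0.1]{AP}, contradicting Theorem~\ref{t:main}(b).

Now let $(Z,\cP)$ be Serre-invariant. Then
$\sigma\cP(\phi)=\cP(\psi(\phi))$ for an increasing bijection $\psi$ of
$\mathbb{R}$. If $\cP(\phi)\neq0$, then $\psi^{6N}(\phi)=\phi$, and so
$\psi(\phi)=\phi$. Thus the slicing is $\sigma$-invariant, which we have
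excluded.

Finally, suppose that $(Z,\cP)$ has global dimension at most $c$. By Serre
duality, $S\cP(\phi)\subset\cP(\leq\phi+c)$. So $\sigma$ maps each
$\cP(\leq\phi)$ into itself, and onto itself since it has finite order.
Again the slicing would be $\sigma$-invariant. \qed

\section{Discussion and comparison}\label{sec:disc}

\subsection{The tubular case}

For $n=2$ and $\cF=\per k$, the category $\cG$ is $\cD^b(\bP^1)$. Gluing
along four distinct points gives the weighted projective line of type
$(2,2,2,2)$ of Geigle and Lenzing~\cite{GL}, which has Gepner points. This
is consistent with Proposition~\ref{p:obstruction}. The Kronecker family
now meets the four spherical objects, and it becomes an invariant family
only on the elliptic curve branched over them. The form $\omega$ is then
the holomorphic differential of that curve.

For larger $n$, the algebra $R_0$ corresponds to a surface of genus
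$(n-2)/2$ with two boundary components. The spherical objects lie along
the boundary, while $B$ is a non-separating curve disjoint from it. There
is no branching over $\bC^\times$, and this is what causes the
obstruction.

\subsection{Scope}

\subsubsection{The role of the commutators}
If the $x_i$ commuted, the relations~\eqref{e:words} would force $n=2$.
This is the Poincar\'e--Hopf obstruction to grading a surface with
boundary winding numbers zero. It can be overcome only by a category in
which a nonzero shift is a product of commutators.

\subsubsection{Ordinary algebras and dimension}
The dg algebra $A$ is not concentrated in degree zero, and we do not know
whether $\cA$ has a tilting object. So we do not claim
Theorem~\ref{t:main} for ordinary finite dimensional algebras. The
dimension $c$ is large and grows with $N$. We have not tried to minimize
it.

\subsubsection{Twists of infinite order}
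By~\eqref{e:nu} and~\eqref{e:sigma2}, the twist of $\cA$ is governed by
the character $\chi$ of $\cF$. To obtain a twist of infinite order in this
way one would need an autoequivalence $g$ for which $\chi(g)$ is not a
root of unity. We know of no such example.

\end{document}
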